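\documentclass[12pt,reqno]{amsart}

\title[Cup products on fixed point sets in Hilbert schemes]{Cup products on fixed point sets of involutions in the Hilbert scheme of points on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\lev}{\ell_{\mathrm{ev}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
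\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\tau$ be an involution of a smooth quasi-projective complex surface $S$, and let $(S^{[n]})^\tau$ be its fixed point set in the Hilbert scheme of $n$ points. When $S^\tau$ is a curve, Baird computed the rational cohomology groups of $(S^{[n]})^\tau$ with their mixed Hodge structure. We determine the cup product. The answer is a closed formula, summed over triangulated surfaces with boundary. It requires no assumption on the canonical class and also holds in the rational Chow ring. In addition, we lift the additive decomposition to integer coefficients, and we remove the hypothesis on $S^\tau$ from the calculation of the rational cohomology ring.
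\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth quasi-projective complex surface $S$ and an involution $\tau$ that is nontrivial on every component. Following Baird \cite{Ba}, we call $\tau$ \emph{branching} if $C:=S^\tau$ is a (possibly empty) curve, so that $B:=S/\tau$ is smooth. Anti-symplectic involutions are the main examples. For a branching involution,
$$ (S^{[n]})^\tau=\coprod_{2b+k=n}X_{b,k}, $$
where $X_{b,k}$ is smooth of dimension $n$ and consists of the subschemes $Z$ for which $\tau$ has trace $k$ on $H^0(\OO_Z)$.

Let $\PP_{b,k}$ be the set of partitions of $n=2b+k$ with exactly $k$ odd parts. For $\lambda\in\PP_{b,k}$, let $\lev(\lambda)$ be the number of even parts, let $\Aut\lambda$ be the group permuting equal parts, and put
$$ d(\lambda):=b-\lev(\lambda),\qquad m_\lambda:=\prod_{\lambda_i\text{ even}}\frac{\lambda_i}{2},\qquad M_\lambda:=\prod_i M_{\lambda_i}, $$
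where $M_j=B$ for even $j$ and $M_j=C$ for odd $j$. Coefficients are rational unless otherwise stated. The main theorem of \cite{Ba} is the generating function for mixed Hodge numbers that results from a decomposition
\begin{equation}\label{additive}
H^*(X_{b,k})\cong\bigoplus_{\lambda\in\PP_{b,k}}H^{*-2d(\lambda)}(M_\lambda)^{\Aut\lambda}(-d(\lambda)).
\end{equation}
Such a decomposition is induced by explicit correspondences $\Gamma_\lambda:H^*(M_\lambda)\to H^{*+2d(\lambda)}(X_{b,k})$, recalled in \S\ref{sec:HC}. Our main theorem expresses the cup product in these terms.

Take $n$ triangles with corners labelled $1,2,3$, and glue some disjoint pairs of sides, respecting the labels. The result is a compact surface $\Sigma$, which may be disconnected or non-orientable and may have boundary. Each interior vertex lies in an even number of triangles. We call $\Sigma$ a \emph{tiling} if each boundary vertex lies in an odd number of triangles. In a tiling \emph{of type} $(\lambda,\mu,\nu)$, the vertices with label $1$ are numbered so that the $i$th lies in $\lambda_i$ triangles, and likewise for labels $2,3$ and the partitions $\mu,\nu$. Isomorphisms are bijections of triangles preserving the gluing, the labels and the numbering. A \emph{chequering} paints the triangles black and white so that glued triangles differ and every triangle with a side on the boundary is black.

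Let $M_\Sigma$ be the product of one copy of $B$ for each closed component of $\Sigma$ and one copy of $C$ for each component with boundary. Assigning to each vertex the coordinate of its component defines closed embeddings $\iota_1,\iota_2,\iota_3$ of $M_\Sigma$ into $M_\lambda,M_\mu,M_\nu$. Let $w(\Sigma)\in H^*(M_\Sigma)$ be the exterior product of the following weights of the components. All other components have negative Euler characteristic and are given weight zero.
\begin{equation}\label{weights}
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c||l|c}
\text{closed} & w & \text{with boundary} & w\\ \hline
\text{sphere} & -2 & \text{disc} & 1\\
\text{projective plane} & 2K_B & \text{M\"obius band} & -K_B|_C\\
\text{Klein bottle} & -2K_B^2 & \text{annulus with a chequering} & -K_C\\
\text{torus} & 2K_B^2+2c_2(B) & \text{annulus with no chequering} & K_B|_C
\end{array}
\end{equation}

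\begin{thm}\label{mainthm}
Let $\tau$ be a branching involution of a smooth quasi-projective surface. For $\lambda,\mu\in\PP_{b,k}$, $\alpha\in H^*(M_\lambda)$ and $\beta\in H^*(M_\mu)$,
\begin{equation}\label{mainformula}
\Gamma_\lambda(\alpha)\cdot\Gamma_\mu(\beta)=\sum_{\nu\in\PP_{b,k}}\sum_{\Sigma}
\frac{(-1)^{\lev(\nu)}\,m_\lambda m_\mu}{|\Aut\nu|\,|\Aut\Sigma|}\;
\Gamma_\nu\Big(\iota_{3*}\big(w(\Sigma)\cdot\iota_1^*\alpha\cdot\iota_2^*\beta\big)\Big),
\end{equation}
where $\Sigma$ runs over the isomorphism classes of tilings of type $(\lambda,\mu,\nu)$. The same formula holds in the rational Chow ring.
\end{thm}

Our second result lifts \eqref{additive} to the integers. If $\kappa$ has only odd parts, then $M_\kappa/\Aut\kappa$ is a product of symmetric powers of $C$, hence smooth.

\begin{thm}\label{intthm}
For a branching involution, algebraic correspondences induce an isomorphism
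$$ H^*(X_{b,k};\Z)\cong\bigoplus_\kappa H^{*-2d(\kappa)}\big(B^{[b-d(\kappa)]}\times (M_\kappa/\Aut\kappa);\Z\big), $$
where $\kappa$ runs over the partitions with exactly $k$ parts, all odd, and with $d(\kappa)\leq b$. The same holds for integral Chow groups and, if $S$ is projective, for integral Chow motives.
\end{thm}

The variety $X_{b,k}$ can be defined for any smooth curve $C$ in a smooth surface $B$, without reference to a double cover, and we prove both theorems in that generality. Together with the next result, Theorem \ref{mainthm} therefore gives the cohomology ring for every involution.

\begin{thm}\label{allthm}
Let $\tau$ be an arbitrary involution, with $S^\tau$ the disjoint union of a curve $C$ and $h$ isolated points. Let $\tilde B$ be the minimal resolution of $S/\tau$. Then algebraic correspondences induce an isomorphism of graded rings
$$ H^*\big((S^{[n]})^\tau\big)\cong\prod H^*\big(X_{b,k}(\tilde B,C)\big), $$
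where the product is over all $b,k,r_1,\dots,r_h\geq0$ with $2b+k+\sum_i\binom{r_i+1}{2}=n$. The same holds for rational Chow rings.
\end{thm}

Theorem \ref{mainthm} stands to Baird's theorem as the product formula of Lehn and Sorger \cite{LS2}, for projective surfaces with numerically trivial canonical class, stands to the theorem of G\"ottsche and Soergel \cite{GS}. The $X_{b,k}$ are examples of the parabolic Hilbert schemes of Mochizuki \cite{Mo}; see also Gao \cite{Ga}. Mochizuki computed their Betti numbers and constructed a Heisenberg action of the kind suggested in \cite{Ba}, and their rational Chow motives are determined in the appendix to \cite{CM}. Those results are additive and rational.

For $k=0$ we have $X_{b,0}=B^{[b]}$, whose ring has been described through multiplication operators \cite{CG,LSh}. For $k=1$ we get a divisor in the incidence Hilbert scheme, whose equivariant cohomology is studied for the plane in \cite{LQ}. The point of Theorem \ref{mainthm} is that it covers every $k$. Annuli, and the sign character in \S\ref{sec:plane}, first appear when $k\geq2$. We do not determine the integral ring, and we do not treat automorphisms of higher order.

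The proof has a local and a global step. For $S=\C^2$, we identify two specializations of the equivariant cohomology ring with algebras of partial matchings, in the spirit of \cite{LS1,Va}. One of them is the commutant of the involution model of Inglis, Richardson and Saxl \cite{IRS}. We then show that triple products on any surface are governed by universal polynomials, of which only those of degree at most two matter. The two specializations determine these. For $k=0$, the link between matchings, non-orientable surfaces and Jack polynomials is due to Goulden and Jackson \cite{GJ}, and Mozgovoy \cite{Mz} relates it to the Hilbert scheme of the plane. Polynomiality in that case, and the device of recovering low degree coefficients from special values of the Jack parameter, appear in work of Do\l\k{e}ga and F\'eray \cite{DF1,DF2}. Universality statements of a similar kind are found in \cite{EGL,Vo}.

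The paper is organized as follows.

In \S\ref{sec:HC}, we describe $X_{b,k}$ and recall the correspondences $\Gamma_\lambda$.

In \S\ref{sec:plane}, we compute triple products for the plane at two values of the equivariant parameters.

In \S\ref{sec:natural}, we prove a d\'evissage lemma for sheaves that depend only on the local geometry of $(B,C)$.

In \S\ref{sec:cup}, \S\ref{sec:integral} and \S\ref{sec:isolated}, we prove Theorems \ref{mainthm}, \ref{intthm} and \ref{allthm} respectively.

In \S\ref{sec:examples}, we work out some special cases.

\section{Fixed point sets and the Hilbert-Chow morphism}\label{sec:HC}

The results of this section are essentially known \cite{Ba,CM,Mo}. We include the arguments because we need them in relative and equivariant form.

A \emph{pair} $(B,C)$ is a smooth quasi-projective surface with a smooth closed curve. Either may be disconnected and $C$ may be empty. Define
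$$ X_{b,k}=X_{b,k}(B,C):=\{(\II_+,\II_-)\in B^{[b+k]}\times B^{[b]}\;:\;\II_-(-C)\subseteq\II_+\subseteq\II_-\}. $$
If the pair comes from a branching involution, then $\OO_S=\OO_B\oplus\mathcal L$ with $\mathcal L^2=\OO_B(-C)$. The displayed inclusions say exactly that $\II_+\oplus\II_-\mathcal L$ is an ideal, so this agrees with the definition in the introduction. Any pair has such a double cover in a neighbourhood of any finite set. Hence $X_{b,k}$ is always smooth of dimension $n=2b+k$ \cite[\S3]{Ba}.

The support cycles of $\OO_B/\II_-$ and $\II_-/\II_+$ define a projective morphism
$$ \pi:X=X_{b,k}\longrightarrow Y:=B^{(b)}\times C^{(k)}. $$
It is \emph{local} in the following sense. Suppose $f:B'\to B$ is \'etale and injective on the support of $y'\in Y'$, and that $C'=f^{-1}(C)$ near the support of the second component of $y'$. Then $Y'\to Y$ is defined and \'etale near $y'$, and $\pi'$ is the pullback of $\pi$ there. For a disjoint union of pairs, $\pi$ is a disjoint union of products.

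By \emph{the plane} we mean the pair coming from $S=\C^2$ and $\tau(x,y)=(-x,y)$. Thus $B$ has coordinates $z=x^2$ and $y$, and $C=\{z=0\}$. Let the torus $\TT=(\C^\times)^2$ act on $B$ with tangent weight $t_1$ along $C$ and $t_2$ normal to $C$. Its fixed points in $X_{b,k}$ are the monomial subschemes $Z_\rho\subset\C^2$ with $\rho\in\PP_{b,k}$, where the rows of $\rho$ run in the $x$ direction. The diagrams of $\II_\pm$ at $Z_\rho$ are
$$ \rho^+=(\lceil\rho_i/2\rceil)_i,\qquad\rho^-=(\lfloor\rho_i/2\rfloor)_i, $$
formed by the odd-numbered and the even-numbered columns of $\rho$. As in \cite[\S4]{Ba}, a box of $\rho$ with arm $a$ and leg $l$ contributes the tangent weight
\begin{equation}\label{tangent}
\tfrac{a+1}{2}\,t_2-l\,t_1\quad(a\text{ odd}),\qquad (l+1)\,t_1-\tfrac a2\,t_2\quad(a\text{ even}).
\end{equation}
Taking $t_2\gg t_1>0$, we see that the fibre of $\pi$ over the origin is paved by cells of dimension $d(\rho)$, $\rho\in\PP_{b,k}$. For $n>0$ it has dimension $b-1$ if $k=0$, and $b$ if $k\geq1$. When $k\leq1$ it has a unique component of top dimension, which we denote by $F_n$.

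Stratify $Y$ by the multiplicities $(b_p,k_p)$ of the points $p$ of the support. Such a point moves in $B$ if $k_p=0$ and in $C$ otherwise. It follows that the fibres over a stratum $O$ have dimension at most $(n-\dim O)/2$, so $\pi$ is semismall. Equality holds exactly when all $k_p\leq1$. These relevant strata are the images of the sets $M_\lambda^\circ$ of tuples of distinct points under the finite maps
$$ M_\lambda\to Y,\qquad(p_i)\mapsto\Big(\sum_i\lfloor\lambda_i/2\rfloor p_i,\ \sum_{\lambda_i\text{ odd}}p_i\Big),\qquad\lambda\in\PP_{b,k}. $$
Let $\Gamma_\lambda\subseteq M_\lambda\times_YX$ be the closure of the bundle over $M_\lambda^\circ$ with fibre $\prod_iF_{\lambda_i}$. We have $\dim M_\lambda=n-2d(\lambda)$ and $\dim\Gamma_\lambda=n-d(\lambda)$.

For smooth varieties $N,N'$ that are proper over $Y$, cycle classes on $N\times_YN'$ can be composed, and they act on cohomology and on Chow groups \cite{CH}. Composition commutes with \'etale base change on $Y$. If both maps are semismall onto their images, then
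$$ \dim N\times_YN'\leq\tfrac12(\dim N+\dim N'). $$
We call a cycle of dimension exactly $\frac12(\dim N+\dim N')$ a \emph{top correspondence}. Top correspondences form a free abelian group and are closed under composition. If $N$ is finite over $Y$, every component of a top correspondence dominates a component of $N$, so the correspondence is determined over any dense open subset of $N$.

\begin{prop}\label{decomp}
There are nonzero integers $c_j$, independent of the pair, such that with $c_\lambda:=\prod_ic_{\lambda_i}$ we have $\Gamma_\mu^t\Gamma_\lambda=0$ for $\mu\neq\lambda$, and
$$ \Gamma_\lambda^t\Gamma_\lambda=c_\lambda\sum_{\gamma\in\Aut\lambda}\gamma,\qquad\quad\Delta_X=\sum_{\lambda\in\PP_{b,k}}\frac{\Gamma_\lambda\Gamma_\lambda^t}{c_\lambda|\Aut\lambda|}. $$
\end{prop}

\begin{proof}
A component of $\Gamma_\mu^t\Gamma_\lambda$ dominates components of both $M_\lambda$ and $M_\mu$. So $\mu=\lambda$, and the component lies in the graph of a permutation. By locality its multiplicity is the product of the multiplicities $c_{\lambda_i}$ for the one-part partitions in the plane.

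The $n$-dimensional components $D_O$ of $X\times_YX$ correspond to the components $O$ of the relevant strata. Let $\Gamma_O$ be the union of the components of $\Gamma_\lambda$ that dominate $\overline O$. Then $\Gamma_O\Gamma_O^t$ equals $|\Aut\lambda|D_O$ plus components lying over $\overline O\setminus O$. By triangularity, $\Delta_X=\sum a_O\Gamma_O\Gamma_O^t$ for some $a_O\in\Q$. Composing with $\Gamma_O$ gives $a_Oc_\lambda|\Aut\lambda|=1$.
\end{proof}

\section{The case $S=\C^2$}\label{sec:plane}

In this section $(B,C)$ is the plane. The identities of Proposition \ref{decomp} are between invariant cycles of top dimension, so they hold equivariantly. Hence $H^*_\TT(X)$ is free over $\Q[t_1,t_2]$ on the classes $u_\lambda:=\Gamma_\lambda(1)$ of degree $2d(\lambda)$. Put $\int u:=\sum_\rho u(\rho)/e_\rho$, where $u(\rho)$ is the restriction to $Z_\rho$ and $e_\rho$ is the product of the weights \eqref{tangent}. The $u_\lambda$ are orthogonal, and
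\begin{equation}\label{norm}
\int u_\lambda^2=\frac{c_\lambda|\Aut\lambda|}{(t_1t_2)^{\lev(\lambda)}\,t_1^k}.
\end{equation}
Note that $u_\lambda/|\Aut\lambda|$ is the class of the image of $\Gamma_\lambda$ in $X$. We set $v_\lambda:=u_\lambda/(m_\lambda|\Aut\lambda|)$.

Fix $s\in\{1,2\}$, and let $R$ be the specialization of $H^*_\TT(X)$ at $(t_1,t_2)=(-1,s)$. No weight \eqref{tangent} vanishes, and the pairing is nondegenerate on $R$ by \eqref{norm}. So restriction to the fixed points identifies $R$ with the ring of functions $\PP_{b,k}\to\Q$. Let $R_{\leq d}$ be the image of $H^{\leq2d}_\TT(X)$. It is spanned by the $v_\lambda$ with $d(\lambda)\leq d$, and $\gr R=H^*(X)$.

\subsection{Two algebras of partial matchings}
If $s=2$, let $G=\Sy_n$ and let $\Omega$ be the set of involutions of $\{1,\dots,n\}$ with $k$ fixed points. If $s=1$, paint $b+k$ of the points black and $b$ white, let $G=\Sy_{b+k}\times\Sy_b$, and keep in $\Omega$ only the involutions that match every white point with a black one. In both cases put
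$$ V:=\bigoplus_{\sigma\in\Omega}\textstyle\bigwedge^k\Q^{\Fix\sigma},\qquad\HH:=\End_G(V). $$

Write $[\eta]$ for the irreducible representation attached to a partition $\eta$. Perfect matchings of $2b$ points span $\bigoplus_{\eta\vdash b}[2\eta]$ \cite[VII.2]{M2}, and bijections between two sets of size $b$ span $\bigoplus_{\eta\vdash b}[\eta]\boxtimes[\eta]$. We obtain $V$ by inducing with the sign character of $\Sy_k$, which by Pieri's rule adds a vertical strip of size $k$. Therefore
$$ V=\bigoplus_{\rho\in\PP_{b,k}}V_\rho,\qquad V_\rho=\begin{cases}[\rho]&\text{if }s=2,\\ [\rho^+]\boxtimes[\rho^-]&\text{if }s=1,\end{cases} $$
and $V_\rho$ comes from $\eta=\rho^-$. For $s=2$ this is the theorem of \cite{IRS}. Taking eigenvalues on the $V_\rho$ gives a ring isomorphism $\Psi:\HH\to R$.

For $s=2$, the weights \eqref{tangent} are up to sign the hook lengths of $\rho$. For $s=1$, they are up to sign the numbers $\lfloor a/2\rfloor+l+1$, which are the hook lengths of $\rho^+$ and $\rho^-$. In both cases the negative weights come from the $b+k$ boxes with even arm. The hook formula now gives
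\begin{equation}\label{trace}
\int\Psi(A)=\frac{(-1)^{b+k}}{|G|}\tr_V(A)\qquad\text{for }A\in\HH.
\end{equation}

The edges of two involutions $\sigma,\sigma'\in\Omega$ form a graph whose components are paths and even cycles, a common edge being a cycle of length two. Call $(\sigma,\sigma')$ \emph{admissible} if every path has an odd number of vertices. The sizes of the components then form a partition in $\PP_{b,k}$, called the type of the pair. The paths define a bijection $\Fix\sigma\to\Fix\sigma'$, hence an isomorphism between the corresponding lines of $V$. Let $A_\lambda\in\HH$ be the sum of these isomorphisms over all admissible pairs of type $\lambda$. The $A_\lambda$ are linearly independent, so they form a basis of $\HH$. They are orthogonal for the trace form, and $\tr A_\lambda^2$ is the number of pairs of type $\lambda$.

\begin{prop}\label{localiso}
For $s=1,2$ and all $\lambda\in\PP_{b,k}$ we have $\Psi(A_\lambda)=v_\lambda$.
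\end{prop}

The proof needs two lemmas. For any $\sigma,\sigma'\in\Omega$, let $\delta(\sigma,\sigma')$ be $b$ minus the number of cycles in their graph. This equals $d(\lambda)$ for a pair of type $\lambda$.

\begin{lem}\label{distance}
For $\sigma_0,\dots,\sigma_r\in\Omega$ we have $\delta(\sigma_0,\sigma_r)\leq\sum_i\delta(\sigma_{i-1},\sigma_i)$. If equality holds, every component of the graph of $(\sigma_0,\sigma_r)$ is stable under all the $\sigma_i$. Moreover, $\delta(\sigma,\gamma\sigma\gamma^{-1})\leq\operatorname{rank}(\gamma-1)$ for $\gamma\in G$ acting on $\Q^n$.
\end{lem}

\begin{proof}
Let $U_\sigma\subseteq\Q^n$ be the $(-1)$-eigenspace of $\sigma$, which has dimension $b$. The space $U_\sigma\cap U_{\sigma'}$ has one basis vector for each cycle, so $\dim(U_\sigma+U_{\sigma'})=b+\delta(\sigma,\sigma')$. This gives the last claim, and also
$$ b+\delta(\sigma_0,\sigma_r)\leq\dim\sum_iU_{\sigma_i}\leq b+\sum_i\delta(\sigma_{i-1},\sigma_i). $$
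In case of equality, each $U_{\sigma_i}$ lies in $U_{\sigma_0}+U_{\sigma_r}$. Taking orthogonal complements, any vector fixed by $\sigma_0$ and $\sigma_r$ is fixed by $\sigma_i$. Apply this to the indicator function of a component.
\end{proof}

Thus the spans $\HH_{\leq d}$ of the $A_\lambda$ with $d(\lambda)\leq d$ form an algebra filtration. Products in $\gr\HH$ are computed from the chains for which equality holds in Lemma \ref{distance}.

For a set of points $E$ and $m\geq1$, let $L_m(E)$ be the $m$th power sum of the Jucys-Murphy elements of the symmetric group of $E$. It is central, and acts on $[\eta]$ by the sum of the $m$th powers of the contents of $\eta$. Expanding the powers shows that it is the sum of all $(m+1)$-cycles in $E$, plus permutations $\gamma$ with $\operatorname{rank}(\gamma-1)<m$. Let $D_m^\pm\in\HH_{\leq m}$ be the operator that acts on the line of $\sigma$ by $L_m(E^\pm)$. Here $E^+$ and $E^-$ are the black and the white points if $s=1$. They are all the points and the points moved by $\sigma$ if $s=2$.

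\begin{lem}\label{generators}
The images of the $D_m^\pm$ in $\gr_m\HH$, $m\geq1$, generate $\gr\HH$.
\end{lem}

\begin{proof}
Call a part or component \emph{large} if it has size at least three. Let $A^{(j)}$ be the basis element whose only large part is $j$, or zero if there is no such partition in $\PP_{b,k}$. We first show that
\begin{equation}\label{symbols}
D_m^-\equiv sA^{(2m+2)},\qquad D_m^+\equiv sA^{(2m+2)}+A^{(2m+1)}\pmod{\HH_{\leq m-1}}.
\end{equation}
Let $\gamma$ be an $(m+1)$-cycle whose support meets $e$ edges and $f$ fixed points of $\sigma$, and put $\sigma'=\gamma\sigma\gamma^{-1}$. Then $\delta(\sigma,\sigma')\leq e$, with strict inequality if $f=0$. Since $e+f\leq m+1$, the equality $\delta(\sigma,\sigma')=m$ forces $(e,f)=(m+1,0)$ or $(m,1)$.

In the first case, the only large component of $(\sigma,\sigma')$ is a cycle of length $2m+2$. The support of $\gamma$ is one of its two alternating halves, and either half determines $\gamma$. In the second case, the only large component is a path with $2m+1$ vertices. It determines $\gamma$, and $\gamma$ induces the same bijection of fixed points as the paths do. This proves \eqref{symbols}.

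Now let $\lambda$ have large parts $\lambda_1,\dots,\lambda_r$, and consider a chain $\sigma_0,\dots,\sigma_r$ contributing to $A^{(\lambda_1)}\cdots A^{(\lambda_r)}$ in $\gr\HH$. Let $E_i$ be the large component of $(\sigma_{i-1},\sigma_i)$. By Lemma \ref{distance}, each $E_i$ lies in one component of $(\sigma_0,\sigma_r)$, and each large component contains some $E_i$. So there are at most $r$ large components. If there are $r$, then they are the $E_i$, and the chain contributes to $A_\lambda$ with sign $+1$. The product is therefore a positive multiple of $A_\lambda$, plus terms with fewer large parts. The lemma follows by induction on $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{localiso}]
\emph{Step 1: $\Psi$ preserves degrees.} Let $p_m^\pm$ be $m!\ch_m$ of the dual of the tautological bundle with fibre $\OO_B/\II_\pm$. Its value at $Z_\rho$ is $\sum(si-j)^m$, summed over the monomials $z^iy^j$ of $\rho^\pm$. For $s=1$ we get $\Psi(D_m^\pm)=p_m^\pm$. For $s=2$, the eigenvalues of $D_m^+$ and $D_m^-$ are the power sums of the contents of $\rho$ and of $2\rho^-$. Splitting these diagrams into odd and even columns gives
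$$ \Psi(D_m^+)\equiv p_m^++p_m^-,\qquad\Psi(D_m^-)\equiv2p_m^-\pmod{R_{\leq m-1}}. $$
By Lemma \ref{generators}, $\Psi(\HH_{\leq d})\subseteq R_{\leq d}$, and the dimensions agree. The span of the $A_\lambda$ with $d(\lambda)=d$ is the orthogonal complement of $\HH_{\leq d-1}$ in $\HH_{\leq d}$, and similarly for the $v_\lambda$. By \eqref{trace}, $\Psi$ matches these spans. So it suffices to prove the proposition for $\gr\Psi:\gr\HH\to H^*(X)$.

\emph{Step 2: reduction to one part.} Write $(b,k)=(b',k')+(b'',k'')$ and choose two disjoint balls centred on $C$. The points of $X$ with these multiplicities in the two balls form an open subset. By dilation, it is homotopy equivalent to $X_{b',k'}\times X_{b'',k''}$. Restriction to it is a ring homomorphism with
$$ v_\lambda\mapsto\sum_{\lambda'\cup\lambda''=\lambda}v_{\lambda'}\otimes v_{\lambda''},\qquad p_m^\pm\mapsto p_m^\pm\otimes1+1\otimes p_m^\pm, $$
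where $\lambda'\in\PP_{b',k'}$ and $\lambda''\in\PP_{b'',k''}$.

On the other side, split the $n$ points accordingly and restrict matrices to $\Omega'\times\Omega''\subseteq\Omega$. This sends $A_\lambda$ to $\sum A_{\lambda'}\otimes A_{\lambda''}$. It is multiplicative on $\gr\HH$ by Lemma \ref{distance}, and there it sends $D_m^\pm$ to $D_m^\pm\otimes1+1\otimes D_m^\pm$ by \eqref{symbols}. Hence $\gr\Psi$ commutes with the two restriction maps, because it does so on generators.

Given $\mu\in\PP_{b,k}$, iterate the restriction with one factor for each part $\mu_i$. The target has top degree $d(\mu)$, and is spanned in that degree by $\bigotimes v_{(\mu_i)}$. Among the $v_\lambda$ of degree $d(\mu)$, only $v_\mu$ has nonzero image, and it maps to this element. The same holds for the $A_\lambda$. It follows that $\Psi(A_\lambda)=\big(\prod_i\psi_{\lambda_i}\big)v_\lambda$, where the scalars $\psi_j$ are defined by $\Psi(A_{(j)})=\psi_jv_{(j)}$.

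\emph{Step 3: $\psi_j=1$.} Let $j=2b+k$ with $k\leq1$, put $d=b+k-1$, and evaluate at $\rho=(j)$. Here $V$ is a permutation representation and $V_\rho$ is trivial. So $A_{(j)}$ acts on $V_\rho$ by the number of $\sigma'$ of type $(j)$ relative to a fixed $\sigma$, which is $s^dd!$.

Near $Z_{(j)}$, the variety $X$ is the affine space of pairs
$$ \II_+=(z^kf(z),\,y-g(z)),\qquad\II_-=(f(z),\,y-g(z)), $$
with $f$ monic of degree $b$ and $\deg g<b+k$. The fibre over the origin is given by $f=z^b$ and $g(0)=0$. It has dimension $d$, so it is dense in $F_j$. For $k=1$, the image of $\Gamma_{(j)}$ is thus the locus $f=z^b$, with normal weights $t_2,2t_2,\dots,bt_2$. For $k=0$, it is the locus where $f$ is a $b$th power, with normal weights $2t_2,\dots,bt_2$, and $m_{(j)}=b$. In both cases $v_{(j)}$ takes the value $d!\,t_2^d=s^dd!$.
\end{proof}

\subsection{Triple products}
Let $\partial(\Sigma)$ be the number of boundary circles of a tiling. Let $q_1(\Sigma)$ be the number of its chequerings, and put $q_2(\Sigma)=1$.

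\begin{cor}\label{localtriple}
We have $c_\lambda=(-1)^{d(\lambda)}m_\lambda$. For $s=1,2$, at $(t_1,t_2)=(-1,s)$,
$$ \int u_\lambda u_\mu u_\nu=(-1)^bm_\lambda m_\mu m_\nu\sum_{\Sigma}\frac{(-1)^{\partial(\Sigma)}q_s(\Sigma)}{|\Aut\Sigma|}, $$
summed over the isomorphism classes of tilings of type $(\lambda,\mu,\nu)$.
\end{cor}

\begin{proof}
For $s=2$, the number of pairs of type $(j)$ is $j!$ if $j$ is odd and $(j-1)!$ if $j$ is even. Comparing \eqref{norm} with \eqref{trace} gives $c_{2b+1}=(-1)^b$ and $c_{2b}=(-1)^{b-1}b$.

The trace of $A_\lambda A_\mu A_\nu$ is a signed count of the triples $(\sigma_1,\sigma_2,\sigma_3)\in\Omega^3$ for which $(\sigma_2,\sigma_3)$, $(\sigma_3,\sigma_1)$ and $(\sigma_1,\sigma_2)$ are admissible of types $\lambda$, $\mu$ and $\nu$. Take one triangle for each of the $n$ points, and use $\sigma_i$ to glue the sides opposite corner $i$. Cycles become interior vertices and paths become boundary vertices. So these triples are exactly the tilings by the given triangles, with the given colouring as a chequering if $s=1$.

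The sign of a triple is that of the permutation of $\Fix\sigma_1$ obtained by composing the three bijections. Its cycles correspond to the boundary circles, so the sign is $(-1)^{k-\partial(\Sigma)}$. The vertices can be numbered in $|\Aut\lambda||\Aut\mu||\Aut\nu|$ ways. The formula now follows from \eqref{trace}, Proposition \ref{localiso} and the orbit-stabilizer theorem.
\end{proof}

\section{Natural sheaves}\label{sec:natural}

To pass from the plane to a general pair we work with coherent sheaves, because sheaves can be compared locally and cycle classes cannot.

A \emph{family} is a smooth quasi-projective morphism $B\to T$ of relative dimension two, with $T$ a smooth quasi-projective variety, together with a closed divisor $C\subset B$ that is smooth over $T$. Fix a finite set $I$ whose elements are each declared even or odd. Let $M_I$ be the fibre product over $T$ of one copy of $B$ for each even element and one copy of $C$ for each odd element.

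A \emph{morphism} of families is a map $f:B'\to B$ over a map $T'\to T$, such that $B'\to B\times_TT'$ is \'etale. Let $U_f\subseteq M_I'$ be the open set of tuples whose distinct coordinates have distinct images, and near whose odd coordinates $C'=f^{-1}(C)$. Then $f$ maps $U_f$ to $M_I$. A \emph{natural sheaf} $\FF$ assigns to each family a coherent sheaf $\FF_B$ on $M_I$, and to each morphism an isomorphism $f^*\FF_B\cong\FF_{B'}$ on $U_f$, compatibly with composition.

For a set partition $P$ of $I$, let $\Delta_P\subseteq M_I$ be the locus where the coordinates in each block coincide. It is the fibre product of spaces $M_J$, $J\in P$, where $M_J=C$ if the block $J$ contains an odd element and $M_J=B$ otherwise. The open subsets $\Delta_P^\circ$, on which different blocks have different coordinates, stratify $M_I$. A \emph{tensor bundle} on $\Delta_P$ is the bundle associated to a fixed representation of a product of copies of $GL_2$ and $(\C^\times)^2$, using $T_{B/T}$ on the factors $B$ and $(T_{C/T},N_{C/B})$ on the factors $C$. Tensor bundles are natural sheaves.

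Let $\A_P$ be the disjoint union of one plane for each block of $P$, and let $o_P\in M_I(\A_P)$ be the corresponding tuple of origins. Given $p\in\Delta_P^\circ$ in any family, choose local coordinates at the distinct entries of $p$. They define morphisms $B\leftarrow B'\to\A_P$, where $B'$ is a disjoint union of open subsets of $B$. Hence they give a smooth map from a neighbourhood of $p$ to $M_I(\A_P)$, sending $p$ to $o_P$. We call this a \emph{chart}.

A natural sheaf is locally the flat pullback of its value on $\A_P$ by any chart, and charts pull back under morphisms. So constructions that commute with flat pullback, such as kernels and cokernels, preserve naturality. It also follows that the support of a natural sheaf is a union of strata, and that its restriction to each stratum is a vector bundle.

\begin{lem}\label{devissage}
Let $W$ be a union of some of the $\Delta_P$, and let $\FF$ be a natural sheaf with support in $W$. There are integer combinations $E_P$ of tensor bundles such that, for every family,
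$$ [\FF]=\sum_{\Delta_P\subseteq W}[E_P] $$
in the Grothendieck group of coherent sheaves with support in $W$.
\end{lem}

\begin{proof}
We use induction on the number of strata in $W$. Let $\Delta_P^\circ$ be an open stratum of $W$, and put $W'=W\setminus\Delta_P^\circ$. Some power of the ideal of $\Delta_P$ kills $\FF$ at $o_P$, hence along $\Delta_P^\circ$ in every family. Filtering by the powers of this ideal, we may assume that $\FF$ is a sheaf on $\Delta_P$.

We claim that $\FF|_{\Delta_P^\circ}$ has a natural filtration whose quotients are naturally isomorphic to tensor bundles. Put $T_1=\Delta_P^\circ$. For each block $J$, take a copy of $B\times_TT_1$ with its tautological section, retaining the curve only if $M_J=C$. Deform each copy, with its curve, to the normal cone of its section. The disjoint union is a $\C^\times$-equivariant family over $T_1\times\A^1$, with invariant sections. Evaluating $\FF$ on these sections gives an equivariant vector bundle on $T_1\times\A^1$, whose restriction to $T_1\times\{1\}$ is $\FF|_{\Delta_P^\circ}$. By the Rees construction, this amounts to a filtration of $\FF|_{\Delta_P^\circ}$ whose associated graded bundle is the restriction to $T_1\times\{0\}$.

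Over $T_1\times\{0\}$, the family is a disjoint union of vector bundles of rank two, some with a line subbundle. Apply naturality to its frame bundle. The graded bundle is then associated to the fibre of $\FF$ at $o_P$, viewed as a representation of a product of copies of $GL_2$ and of its Borel subgroup. A composition series of this representation refines the filtration to one whose quotients are tensor bundles. Each step is functorial for morphisms of families, which proves the claim.

Extend the filtration to $\FF$ by taking the sections whose restrictions to $\Delta_P^\circ$ lie in its terms. This commutes with flat pullback, and the lowest term is supported in $W'$. We are thus reduced to the case where $\FF$ is naturally isomorphic over $\Delta_P^\circ$ to a tensor bundle $E$. Let $\mathcal G\subseteq\FF\oplus E$ be the natural subsheaf of pairs that agree over $\Delta_P^\circ$. The kernels and cokernels of $\mathcal G\to\FF$ and $\mathcal G\to E$ are natural and supported in $W'$. So the induction hypothesis applies to $[\FF]-[E]$.
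\end{proof}

\section{Cup products}\label{sec:cup}

Fix $\lambda,\mu,\nu\in\PP_{b,k}$. Let $I$ be the set indexing all their parts, with the given parities, so that $M_I=M_\lambda\times M_\mu\times M_\nu$. A subset $J\subseteq I$ determines subpartitions $\lambda_J,\mu_J,\nu_J$. Call $J$ \emph{balanced} if these three lie in the same set $\PP_{b_J,k_J}$, and in that case put
$$ \chi_J:=2b_J+k_J-d(\lambda_J)-d(\mu_J)-d(\nu_J). $$
Call a set partition balanced if all its blocks are. The fibre product $W=M_\lambda\times_YM_\mu\times_YM_\nu$ is the union of the $\Delta_P$ with $P$ balanced. Pull back $\Gamma_\lambda\times\Gamma_\mu\times\Gamma_\nu$ by the refined Gysin map of the diagonal $X\to X^3$, and push forward to $W$. This gives a class $\ZZ\in CH_{\chi_I}(W)_\Q$. By the projection formula,
\begin{equation}\label{tripleformula}
\Gamma_\nu^t\big(\Gamma_\lambda(\alpha)\cdot\Gamma_\mu(\beta)\big)=\mathrm{pr}_{3*}\big((\mathrm{pr}_1^*\alpha\cdot\mathrm{pr}_2^*\beta)\cap\ZZ\big).
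\end{equation}

For balanced $J$, let $\langle J\rangle=\int u_{\lambda_J}u_{\mu_J}u_{\nu_J}\in\Q(t_1,t_2)$, computed for the plane. Put $e_J=t_1t_2$ if $M_J=B$, and $e_J=t_1$ if $M_J=C$. Define rational functions $\theta_J$ recursively by
\begin{equation}\label{cumulant}
\langle J\rangle=\sum_P\prod_{J'\in P}\frac{\theta_{J'}}{e_{J'}},
\end{equation}
summed over the balanced set partitions $P$ of $J$. Then $\theta_J$ is homogeneous of degree $\dim M_J-\chi_J$. On a factor $B$, we interpret $t_1,t_2$ as the Chern roots of $T_B$. On a factor $C$, we interpret them as $c_1(T_C)$ and $c_1(N_{C/B})$.

\begin{prop}\label{universal}
Each $\theta_J$ is a polynomial, symmetric if $M_J=B$. For every pair,
$$ \ZZ=\sum_{P\text{ balanced}}\Big(\prod_{J\in P}\theta_J\Big)\cap[\Delta_P]\qquad\text{in }CH_*(W)_\Q. $$
\end{prop}

\begin{proof}
The constructions of $X$, $\Gamma_\lambda$ and $\ZZ$ make sense for any family, with all products taken over $T$. Take the derived pullback of the structure sheaf of $\Gamma_\lambda\times\Gamma_\mu\times\Gamma_\nu$ along $X\times M_I\to X^3\times M_I$. Its support is proper over $M_I$. Let $\FF^i$ be the cohomology sheaves of its derived pushforward to $M_I$. They are supported in $W$.

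The locality of $\pi$ provides base change maps $f^*\FF^i_B\to\FF^i_{B'}$ on $U_f$, compatible with composition. For the maps in a chart, these are isomorphisms by flat base change. For any other morphism, they are isomorphisms because charts pull back to charts. So the $\FF^i$ are natural.

By the Riemann-Roch theorem for singular varieties \cite[Corollary 18.1.2, Theorem 18.3, Example 18.3.12]{Fu}, the Riemann-Roch class of $\sum(-1)^i[\FF^i]$ is $\ZZ$ plus terms of lower dimension. By Lemma \ref{devissage}, the same class equals
$$ \td(T)\sum_P\ch(E_P)\td(\Delta_P/T)\cap[\Delta_P]. $$
Divide by $\td(T)$ and take the part of dimension $\dim T+\chi_I$. We obtain $\ZZ=\sum_P\Theta_P\cap[\Delta_P]$. Here $\Theta_P$ is independent of the family, and is a polynomial in two variables for each block, symmetric in those with $M_J=B$.

To identify $\Theta_Q$, let a separate copy of $\TT$ act on each plane of $\A_Q$. The identity holds equivariantly, because the finite-dimensional approximations to the Borel construction are families. Integrate it, by localization, over the component of $M_I$ containing $o_Q$. This gives
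$$ \prod_{J\in Q}\langle J\rangle=\sum_{P}\frac{\Theta_P}{\prod_{J'\in P}e_{J'}}. $$
The sum is over the balanced refinements $P$ of $Q$, and each block uses the variables of the plane in which it lies. These equations determine the $\Theta_Q$ recursively, and by \eqref{cumulant} they are solved by $\Theta_Q=\prod_{J\in Q}\theta_J$. In particular $\theta_I$ is a polynomial with the stated symmetry. The same applies to each $\theta_J$, on replacing $I$ by $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The components of a tiling of type $(\lambda,\mu,\nu)$ define a balanced set partition $P$ of $I$, with $M_\Sigma=\Delta_P$. Since the vertices are numbered, automorphisms preserve each component. So every factor in Corollary \ref{localtriple} is multiplicative over components. Comparing with \eqref{cumulant}, at $(t_1,t_2)=(-1,s)$ we get
\begin{equation}\label{special}
\theta_J=(-1)^{b_J}m_{\lambda_J}m_{\mu_J}m_{\nu_J}\sum_{\Sigma}\frac{e_J\,(-1)^{\partial(\Sigma)}q_s(\Sigma)}{|\Aut\Sigma|},
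\end{equation}
summed over the connected tilings of type $(\lambda_J,\mu_J,\nu_J)$. Such a tiling has $2b_J+k_J$ triangles, $3b_J+3k_J$ edges and $|J|$ vertices, so its Euler characteristic is $\chi_J$.

If $\chi_J<0$, then $\theta_J$ has degree greater than $\dim M_J$, and it vanishes on $M_J$. Suppose $\chi_J\geq0$. Regard the weights \eqref{weights} as polynomials, through $K_B=-t_1-t_2$, $c_2=t_1t_2$ and $K_C=-t_1$. They have the same degree as $\theta_J$. The values of $(K_B,c_2,K_C)$ are $(0,-1,1)$ for $s=1$ and $(-1,-2,1)$ for $s=2$. We claim that at both points
\begin{equation}\label{match}
w(\Sigma)=e_J\,(-1)^{\partial(\Sigma)}q_s(\Sigma).
\end{equation}

The corner labels orient each triangle, and glued triangles are oppositely oriented. So colourings in which glued triangles differ correspond to orientations of $\Sigma$. If $\Sigma$ is closed, the right side of \eqref{match} is therefore $-2$, except that it is $0$ when $s=1$ and $\Sigma$ is non-orientable. If $\Sigma$ has boundary, the right side is $(-1)^{\partial(\Sigma)-1}$, except that it is $0$ when $s=1$ and there is no chequering. A M\"obius band has no chequering. A disc always has one: each boundary vertex lies in an odd number of triangles, so consecutive boundary sides belong to triangles of the same colour. Now \eqref{match} can be read off from the eight entries of \eqref{weights}.

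A homogeneous polynomial of degree at most one is determined by its values at $(-1,1)$ and $(-1,2)$. So is a symmetric homogeneous polynomial of degree two. Hence \eqref{special} and \eqref{match} give an identity of polynomials, and Proposition \ref{universal} becomes
$$ \ZZ=(-1)^bm_\lambda m_\mu m_\nu\sum_\Sigma\frac{w(\Sigma)\cap[M_\Sigma]}{|\Aut\Sigma|}, $$
summed over all tilings of type $(\lambda,\mu,\nu)$. Substitute this in \eqref{tripleformula} and apply the formula for $\Delta_X$ in Proposition \ref{decomp}. Since $(-1)^bm_\nu/c_\nu=(-1)^{\lev(\nu)}$, the result is \eqref{mainformula}. All the identities used are identities of cycle classes, so the formula holds in Chow groups as well.
\end{proof}

\section{Integral cohomology}\label{sec:integral}

The decomposition can be made integral because $c_j=\pm1$ for odd $j$, and because symmetric powers of a curve are smooth.

\begin{proof}[Proof of Theorem \ref{intthm}]
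Put $N_\kappa=B^{[b-d(\kappa)]}\times(M_\kappa/\Aut\kappa)$. It is smooth of dimension $n-2d(\kappa)$. Its natural map to $Y$ is a semismall map followed by a finite one. Consider the open subset of $N_\kappa$ on which the $k$ points of $C$ are distinct and avoid the subscheme of $B$. Over it, take the points of $X$ formed by that subscheme together with an element of $F_{\kappa_i}$ at the $i$th point. The closure $\Xi_\kappa\subseteq N_\kappa\times_YX$ of this locus has dimension $n-d(\kappa)$, so it is a top correspondence.

For $\nu\in\PP_{b-d(\kappa),0}$, let $\Gamma'_\nu$ be the correspondence from $M_{\nu\cup\kappa}=M_\nu\times M_\kappa$ to $N_\kappa$ given by $\Gamma_\nu$ and the quotient map. Proposition \ref{decomp} for $B^{[b-d(\kappa)]}$ gives
$$ \Delta_{N_\kappa}=\sum_\nu\frac{\Gamma'_\nu(\Gamma'_\nu)^t}{c_\nu|\Aut(\nu\cup\kappa)|}. $$
We also have $\Xi_\kappa\Gamma'_\nu=\Gamma_{\nu\cup\kappa}$, since both are top correspondences and they agree over $M^\circ_{\nu\cup\kappa}$. Every $\lambda\in\PP_{b,k}$ is uniquely of the form $\nu\cup\kappa$, and $c_{\nu\cup\kappa}=(-1)^{d(\kappa)}c_\nu$ by Corollary \ref{localtriple}. Inserting the expression for $\Delta_{N_\kappa}$ and using Proposition \ref{decomp} for $X$, we find
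$$ \Xi_{\kappa'}^t\Xi_\kappa=0\ \ (\kappa'\neq\kappa),\qquad\Xi_\kappa^t\Xi_\kappa=(-1)^{d(\kappa)}\Delta_{N_\kappa},\qquad\sum_\kappa(-1)^{d(\kappa)}\Xi_\kappa\Xi_\kappa^t=\Delta_X. $$
These identities were derived over $\Q$. But each side is an integral top correspondence, and those form a free abelian group. So the identities hold over $\Z$, and $\bigoplus_\kappa\Xi_\kappa$ is invertible as an integral correspondence.
\end{proof}

\section{Involutions with isolated fixed points}\label{sec:isolated}

Now let $\tau$ be arbitrary. Then $B=S/\tau$ has an ordinary double point, or node, at the image of each isolated fixed point.

We start with $S=\C^2$ and $\tau=-1$, so that $B$ is the quadric cone and $\tilde B=T^*\mathbb P^1$. A partition $\rho$ is determined by its $2$-core, a staircase with $r$ rows, and its $2$-quotient $(\rho^0,\rho^1)$ \cite[I.1, Example 8]{M2}. We use two standard properties of this bijection. The even hook lengths of $\rho$ are twice the hook lengths of $\rho^0$ and $\rho^1$. Adding a box of content $c$ to $\rho^i$ adds to $\rho$ a domino with contents $2c+a_i$ and $2c+a_i+1$, where $a_i\equiv i\pmod2$ depends only on $r$.

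The trace of $\tau$ on $H^0(\OO_{Z_\rho})$ depends only on $r$, and determines it. So $(S^{[n]})^\tau$ is a disjoint union of varieties $X_b^r$ with $n=2b+\binom{r+1}2$. Both $X_b^r$ and $\tilde B^{[b]}$ are Nakajima quiver varieties of dimension $2b$ resolving $B^{(b)}$, and they are diffeomorphic; see \cite[\S3]{BG}. Their fibres over the origin are Lagrangian \cite{N}. Let $\Lambda_b^r$ and $\tilde\Lambda_b$ be the rational vector spaces spanned by the components of these fibres.

Return to general $S$, and label the nodes $1,\dots,h$. The trace of $\tau$ at each isolated fixed point is locally constant on $(S^{[n]})^\tau$, because free orbits contribute zero. So $(S^{[n]})^\tau$ is a disjoint union of open and closed subsets indexed by $(b,k,r_1,\dots,r_h)$ as in Theorem \ref{allthm}. Let $X$ be one of them, and put $\tilde X=X_{b,k}(\tilde B,C)$. Taking support cycles and discarding the cores maps $X$ to $Y=B^{(b)}\times C^{(k)}$. Both $X$ and $\tilde X$ are smooth of dimension $2b+k$ and semismall over $Y$.

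A relevant stratum now has multiplicities $b_i$ at the nodes and type $\lambda\in\PP_{b-\sum b_i,k}$ elsewhere. For $\xi\in\bigotimes_i\Lambda^{r_i}_{b_i}$, define a top correspondence $\Gamma_{\lambda,\xi}$ from $M_\lambda$ to $X$ as before, placing the cycle $\xi$ at the nodes. This does not depend on local coordinates, because the group of formal automorphisms of a node is connected. Define $\tilde\Gamma_{\lambda,\xi}$ similarly. The varieties $M_\lambda$ are finite quotients of smooth varieties, which causes no difficulty with rational coefficients. The proof of Proposition \ref{decomp} applies, with the components of $X\times_YX$ now indexed by a relevant stratum and two components of its fibre. It shows that the intersection form on the $\xi$ is nondegenerate, and that the identities hold with $c_\lambda$ replaced by $c_\lambda$ times this form.

\begin{lem}\label{nodelemma}
Let $\TT_0=\C^\times$ act on $S=\C^2$ with weights $(1,-1)$, and fix $r$. There are isometries $\phi:\Lambda_b^r\to\tilde\Lambda_b$ and ring isomorphisms $H^*_{\TT_0}(X_b^r)\to H^*_{\TT_0}(\tilde B^{[b]})$, for all $b$, which preserve localized integrals and send $\Gamma_{\lambda,\xi}(1)$ to $\tilde\Gamma_{\lambda,\phi\xi}(1)$.
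\end{lem}

\begin{proof}
Set the equivariant parameter to $1$. As in \S\ref{sec:plane}, we obtain filtered rings $R$ and $\tilde R$ of functions on the fixed points. The surface $\tilde B$ has two fixed points, each with weights $(2,-2)$. So the $2$-quotient defines a ring isomorphism $\Psi:R\to\tilde R$. The tangent weights of $X_b^r$ at $Z_\rho$ are the even hook lengths and their negatives, so $\Psi$ preserves integrals.

The Chern characters of the two $\tau$-eigenbundles of the tautological bundle generate $H^*(X_b^r)$, by Kirwan surjectivity for quiver varieties \cite{MN}. The weights of their duals at $Z_\rho$ are the even and the odd contents of $\rho$. Up to additive constants, $\Psi$ therefore sends their Chern characters to those of tautological bundles $\mathcal L_\pm^{[b]}$. Here $\mathcal L_\pm$ are the equivariant line bundles on $\tilde B$ whose duals have weights $(a_0,a_1+1)$ and $(a_0+1,a_1)$ at the two fixed points. They exist because the weights in each pair have equal parity. Hence $\Psi(R_{\leq d})\subseteq\tilde R_{\leq d}$, with equality because the Betti numbers agree.

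Restrict to configurations with multiplicity $b_0$ near the node and $b-b_0$ in a disjoint ball. This gives a ring homomorphism
$$ H^*(X_b^r)\to H^*(X_{b_0}^r)\otimes H^*\big((\C^2)^{[b-b_0]}\big), $$
and similarly for $\tilde B^{[b]}$. The tautological bundles restrict to direct sums, so $\gr\Psi$ commutes with these maps.

The class $\Gamma_{\lambda,\xi}(1)$ has degree $2(b-\lev(\lambda))$. In particular $H^{2b_0}(X_{b_0}^r)=\Lambda^r_{b_0}$, and we let $\phi$ be $\gr\Psi$ on this group. Project the first factor of the restriction map to degree $2b_0$. Then $\Gamma_{\lambda,\xi}(1)$ maps to $\xi\otimes u_\lambda$ if $\xi\in\Lambda^r_{b_0}$, and to zero otherwise. The same holds for $\tilde B^{[b]}$. Letting $b_0$ vary, we conclude that $\gr\Psi$ sends $\Gamma_{\lambda,\xi}(1)$ to $\tilde\Gamma_{\lambda,\phi\xi}(1)$.

Classes with different $\lambda$ are orthogonal. So the same holds for $\Psi$ itself, as in Step 1 of Proposition \ref{localiso}. By homogeneity we may restore the equivariant parameter. The case $\lambda=\emptyset$ shows that $\phi$ is an isometry.
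\end{proof}

\begin{proof}[Proof of Theorem \ref{allthm}]
The rule $\Gamma_{\lambda,\xi}(\alpha)\mapsto\tilde\Gamma_{\lambda,\phi\xi}(\alpha)$ defines a graded isomorphism $H^*(X)\to H^*(\tilde X)$, induced by a top correspondence. Since $\phi$ is an isometry, \eqref{tripleformula} reduces multiplicativity to the following claim. For any three indices $(\lambda,\xi)$, $(\mu,\xi')$, $(\nu,\xi'')$, the triple product $\ZZ\in CH_*(W)_\Q$ formed on $X$ equals the corresponding class $\tilde\ZZ$ formed on $\tilde X$.

Enlarge the families of \S\ref{sec:natural} by allowing $h$ disjoint labelled sections, away from $C$, along which $B\to T$ is \'etale locally the product of $T$ with the quadric cone. Morphisms must respect these sections. The local double cover of a node is unique up to $\tau$, which acts trivially on $X$. So $X$, $\tilde X$ and the correspondences are defined for these families, and remain local.

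The strata are now indexed by set partitions of $I\sqcup\{1,\dots,h\}$ in which a block containing a node contains no other node and no odd element. The model $\A_P$ has a cone for each such block, and charts are taken \'etale locally. The proof of Lemma \ref{devissage} goes through with three changes.
\begin{itemize}
\item From the copy of $B$ attached to a block, we delete the nodes not in that block.
\item The normal cone at a node is a bundle of quadric cones. So a block containing a node contributes a bundle on $T$ associated to a representation of $GL_2/\{\pm1\}$.
\item On a factor $B$, we extend a tensor bundle across the nodes by derived pushforward from $\tilde B$. The higher direct images are natural and supported on smaller strata.
\end{itemize}

The Riemann-Roch argument of Proposition \ref{universal} then writes $\ZZ-\tilde\ZZ$ as a sum, over the $\Delta_P\subseteq W$, of pushforwards of universal polynomials $\Theta_P$. Their variables are the Chern classes of $\tilde B$, of $C$ and of $N_{C/B}$, and the characteristic classes of the nodes.

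On $\A_Q$, let $\TT$ act on each plane and $\TT_0$ on each cone. The localized integrals of $\ZZ$ and $\tilde\ZZ$ over the component containing $o_Q$ are products over the blocks of $Q$, and they agree by Lemma \ref{nodelemma}. Their difference is a nonzero multiple of $\Theta_Q$, plus terms coming from the $\Theta_P$ with $P$ a proper refinement of $Q$. By induction, every $\Theta_Q$ vanishes once the node variables are restricted to $\TT_0$. In particular it vanishes when they are set to zero, which is their value when $T$ is a point. Hence $\ZZ=\tilde\ZZ$.
\end{proof}

\section{Examples}\label{sec:examples}

The threefold $X_{1,1}$ is the blow-up of $B\times C$ along the diagonal copy of $C$, and $E=\Gamma_{(3)}(1)$ is the exceptional divisor. Two tilings by three triangles contribute to $E^2$. One is a M\"obius band, with $\nu=(3)$, and the other is a disc, with $\nu=(2,1)$. Theorem \ref{mainthm} gives
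$$ E^2=\Gamma_{(3)}(-K_B|_C)-\Gamma_{(2,1)}([C]). $$
This is the usual blow-up relation, since the centre has normal bundle $T_B|_C$.

For $S=\C^2$ and $\tau(x,y)=(-x,y)$, sum the representations $V$ with $s=2$ over all $k$. The result is the model $\mathbb V_n$ of \cite{IRS}, which contains each irreducible representation of $\Sy_n$ exactly once. Proposition \ref{localiso} gives the following counterpart of the isomorphism between $H^*((\C^2)^{[n]})$ and the graded centre of $\Q[\Sy_n]$ \cite{LS1,Va}.

\begin{cor}
There is an isomorphism of graded rings
$$ H^*\big(((\C^2)^{[n]})^\tau\big)\cong\gr\End_{\Sy_n}(\mathbb V_n),\qquad v_\lambda\mapsto A_\lambda. $$
\end{cor}

If $\tau$ is anti-symplectic, then $2K_B=-[C]$ rationally, so $K_B|_C=-K_C$. The M\"obius band then has weight $K_C$ and both kinds of annulus have weight $-K_C$. Thus for the Lagrangians studied in \cite{Ba}, the weight of a tiling depends only on its topology.

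Finally, symmetric powers of smooth projective curves have torsion-free cohomology \cite{M1}. So do the Hilbert schemes of a smooth projective surface with torsion-free cohomology \cite{T}. Theorem \ref{intthm} therefore has the following consequence.

\begin{cor}
Let $\tau$ be a branching involution of a projective surface $S$. If $H^*(S/\tau;\Z)$ is torsion-free, then so is $H^*((S^{[n]})^\tau;\Z)$ for every $n$. This applies to every anti-symplectic involution of a K3 surface that has a fixed point, since the quotient is then rational.
\end{cor}

\end{document}
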